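# On the Computational Price of Truthfulness for Budget-Feasible Symmetric Submodular Procurement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study procurement auctions in which a buyer with a hard budget maximizes a symmetric submodular function, such as a cut function, given by a value oracle. Two unrelated obstacles each force an approximation ratio of at least 2: the sellers' incentives and the limited number of queries. We show that the two obstacles compound. Every truthful, budget-feasible mechanism with subexponentially many queries has ratio at least $2/(1-e^{-4})>2.037$, even in large markets and even if truthfulness and the budget hold only in expectation. Neither requirement causes this alone. In large markets we give a polynomial time algorithm with ratio $2+\epsilon$, and a truthful mechanism, not efficient, with ratio $1.95$. The lower bound persists when the cost distributions are known and the benchmark is the best fixed set. In that model we nearly match it, with a posted-price mechanism of ratio $2.05+\epsilon$.

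## 1 Introduction

In the model of Singer [Sin10], a buyer hires agents whose costs are private, and the total payment may not exceed a budget. The goal is a truthful mechanism whose value is close to that of the best set the buyer could afford at the true costs.

Amanatidis, Birmpas and Markakis [ABM17] studied this problem for symmetric submodular objectives. They gave a polynomial time algorithm with ratio $\frac{2e}{e-1}+\epsilon$, an exponential time mechanism with ratio 10, and a lower bound of 2 for universally truthful mechanisms. They asked whether any of their ratios is tight. The upper bounds have improved since then, but to our knowledge the lower bound has not.

The number 2 appears here for two different reasons. Incentives force it even with unlimited computation [CGL11, ABM17]. Value queries force it even when the costs are public [FMV11, Fel17]. One might hope that an efficient mechanism pays only for the worse of the two obstacles. We show that it must pay more.

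**Contribution.** Let $\rho^*=2/(1-e^{-4})=2.0373\ldots$

- In Section 3 we prove that a truthful budget-feasible mechanism needs exponentially many value queries to achieve any constant ratio below $\rho^*$. So the lower bound of 2 is not tight for efficient mechanisms.
- In Section 4 we show that this is a true separation. On large markets, where the lower bound already holds, dropping truthfulness allows ratio $2+\epsilon$, and dropping efficiency allows ratio $1.95$.
- In Section 5 we consider known independent cost distributions, with the best set of expected cost at most the budget as the benchmark. The lower bound holds there too, and posted prices come within 0.7% of it.

| Requirements | Known | This paper (large markets) |
|---|---|---|
| efficient | $[2,\ 2.155]$ | $\le 2+\epsilon$ |
| truthful (large markets) | $[\frac{e}{e-1},\ e]$ | $\le 1.95$ |
| efficient and truthful | $[2,\ 9.735]$ | $\ge\rho^*>2.037$ |
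| efficient and truthful, known distributions, fixed-set benchmark | – | $[\rho^*,\ 2.05+\epsilon]$ |

*Table 1: Approximation ratios for symmetric submodular objectives. The known upper bounds hold for larger classes of functions.*

These results fall short of determining the best prior-free ratio. We do not improve the efficient prior-free upper bound, and the nearly matching mechanism uses a weaker benchmark than the optimum at the realized costs.

**Related Work.** The first polynomial time constant-factor mechanism for all non-monotone submodular objectives is due to Amanatidis, Kleer and Schäfer [AKS19]. The best ratio we know of is 9.735, by Han and Lu [HL26]. Without computational limits, Anagnostides et al. [ABL+26] obtain $e+1$ for XOS objectives, and $e$ in large markets. For additive objectives the optimal ratio is 2 in general [CGL11, GJLZ19] and $\frac e{e-1}$ in large markets [AGN14]. Balkanski and Hartline [BH16] study posted prices under known distributions.

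On the algorithmic side, the ratio $2/(1-e^{-2})$ for symmetric functions is due to Feldman [Fel17], and Wan et al. [WZSZ24] achieve it deterministically under a budget. For general non-monotone functions, Aggarwal and Du [AD26] obtain $1/(2\sqrt3-3)<2.155$, and Feldman and Kuhnle [FK26] rule out ratios below $17/8$.

Gaps between efficient algorithms and efficient truthful mechanisms are known for multi-parameter welfare problems [PSS08, Dob11] and for black-box reductions [CIL12]. We know of no earlier one for budget-feasible procurement with a submodular objective.

Our proofs use several existing ideas.

- The lower bound combines the hard function of Feige, Mirrokni and Vondrák [FMV11] with the family of cost distributions of Anari, Goel and Nikzad [AGN14].
- The prices in Section 5 generalize the logarithmic allocation rule of [AGN14].
- Lemma 4.1 uses the hybrid argument behind double greedy [BFNS15]. Turning such a linear upper bound into an algorithm through online optimization follows [PA24, AD26].
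- The mechanism of Section 4.2 maximizes a potential, in the spirit of [ABL+26], and then posts random prices, in the spirit of [GJLZ19].

## 2 Notation and Preliminaries

The agents are $A=[n]$. Agent $i$ has cost $c_i\ge0$, and the budget is $B>0$. The objective $v:2^A\to\mathbb R_{\ge0}$ is submodular and satisfies $v(\emptyset)=0$. It is *symmetric*: $v(S)=v(A\setminus S)$ for all $S$. We write $v(i\mid S)=v(S\cup\{i\})-v(S)$, $M=\max_i v(i)$ and
$$\mathrm{opt}=\max\{v(S):c(S)\le B\}.$$
For $i\notin S$, submodularity and symmetry give $-v(i)\le v(i\mid S)\le v(i)$.

An instance is *$\theta$-large* if $c_i\le\theta B$ and $v(i)\le\theta\cdot\mathrm{opt}$ for every $i$.

The multilinear extension is $F(z)=\mathbb E\,v(R)$, where $R$ contains each $i$ independently with probability $z_i$. We use two standard facts.

**Fact 2.1.** Each $\partial_iF$ is non-increasing in every coordinate. Hence $F(tz)\ge tF(z)$ for $t\in[0,1]$.

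**Fact 2.2.** $F(\mathbf 1-z)=F(z)$. Hence $\nabla F$ vanishes at $(\frac12,\dots,\frac12)$ and, by Fact 2.1, is non-negative on $[0,\frac12]^n$.

### 2.1 Mechanism Design

A mechanism maps bids to winners and payments. It is *truthful* if bidding the true cost is a dominant strategy, *individually rational* if truthful agents have non-negative utility, and *budget-feasible* if the payments total at most $B$. It has ratio $\rho$ if its expected value is at least $\mathrm{opt}/\rho$.

Our mechanisms are *universally truthful*: these three properties hold for every outcome of their coins. Our lower bound needs the properties only in expectation. By Myerson's lemma [Mye81], if winners stay winners when they lower their bids, then paying each winner the supremum of his winning bids is truthful and individually rational.

In the *Bayesian model* the costs are independent, with known distributions on $[0,\theta B]$. The benchmark is
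$$\mathrm{opt}_{\rm fix}=\max\{v(S):\mathbb E\,c(S)\le B\}.$$

## 3 The Core Idea: A Hidden Cut with Equal-Revenue Costs

On the hard function of [FMV11], the optimum is a hidden half of the agents. An efficient algorithm cannot find that half, but it still gets half of the optimal value by hiring *any* half. We choose the costs so that the hidden half is just affordable, while a truthful mechanism can afford only 43.3% of the agents.

**Theorem 3.1.** Fix $\rho<\rho^*$ and $\theta>0$. There is $\gamma>0$ such that the following holds for all sufficiently large even $n$.

1. Suppose that, on all $\theta$-large instances with $n$ agents, a mechanism is truthful, individually rational and budget-feasible in expectation, and has ratio $\rho$. Then it makes more than $e^{\gamma n}$ value queries on some instance.
2. The same bound holds in the Bayesian model, for ratio $\rho$ against $\mathrm{opt}_{\rm fix}$. Here truthfulness and individual rationality need only hold in expectation over the other agents' costs, and the budget in expectation over all costs.

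We begin with the costs. Let $q=e^{-2}$, and let $\mathcal D$ be the distribution on $[0,1-q]$ with distribution function $H(t)=q/(1-t)$. It has an atom of mass $q$ at zero, and its mean is
$$m=\int_0^{1-q}(1-H(t))\,dt=1-q-q\ln\tfrac1q=1-3q .$$

**Lemma 3.2.** Let the costs be independent draws from $\mathcal D$. Under the assumptions of either part of Theorem 3.1, the set $W$ of winners satisfies $\mathbb E|W|\le B+qn$.

*Proof.* Fix an agent. Let $x(t)$ and $p(t)$ be his winning probability and expected payment when he bids $t$. By truthfulness,
$$u(t):=p(t)-t\,x(t)=\max_s\,\bigl(p(s)-t\,x(s)\bigr).$$
So $u$ is convex and $u'=-x$ almost everywhere. Individual rationality gives $u(1-q)\ge0$, and therefore
$$p(t)\ge t\,x(t)+\int_t^{1-q}x(s)\,ds.$$
Take the expectation over $t\sim\mathcal D$, and note that $tH'(t)+H(t)=H'(t)$. We get
$$\mathbb E\,p\ \ge\int_0^{1-q}x(t)\bigl(tH'(t)+H(t)\bigr)dt=\mathbb E\,x-q\,x(0)\ \ge\ \mathbb E\,x-q .$$
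Now sum over the agents and use the budget constraint. ∎

Next come the objectives. Fix $\delta\in(0,\frac1{20})$. For $P\subseteq A$ with $|P|=n/2$, let $d_P(S)=|S\cap P|-|S\setminus P|$ and $\psi(t)=(\max\{|t|-\delta n,0\})^2$. Define
$$v_0(S)=|S|\,(n-|S|),\qquad v_P(S)=v_0(S)+\psi(d_P(S)).$$

**Lemma 3.3** (essentially [FMV11])**.** The functions $v_0$ and $v_P$ are non-negative, symmetric and submodular. They vanish on $\emptyset$ and are at most $n^2/2$. Moreover, $v_P(P)\ge(\frac12-\delta)n^2$.

*Proof.* Symmetry holds because $d_P(A\setminus S)=-d_P(S)$ and $\psi$ is even.

For distinct $i,j\notin S$, consider the difference $v(i\mid S\cup\{j\})-v(i\mid S)$. For $v_0$ it equals $-2$. The term $\psi(d_P)$ adds $\pm(\psi(t+1)-2\psi(t)+\psi(t-1))$ for some $t$. This has absolute value at most 2, since $\psi'$ is 2-Lipschitz. So both functions are submodular.

The upper bound follows from $|d_P|\le n/2$. Finally, $v_P(P)=\frac14n^2+(\frac12-\delta)^2n^2\ge(\frac12-\delta)n^2$. ∎

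*Proof of Theorem 3.1.* Let $B=(\frac m2+\delta)n$. For large $n$, every instance with objective $v_0$ or $v_P$ and costs in $[0,1]$ is $\theta$-large. Indeed, singletons have value $n-1$, while any $\lfloor B\rfloor$ agents are affordable and have value at least $n^2/5$.

Suppose the mechanism never makes more than $e^{\delta^2n/4}$ queries. Draw the costs from $\mathcal D$, and independently draw $P$ uniformly at random. Let $W_0$ and $W_P$ be the winners under $v_0$ and $v_P$, with the same costs and coins.

*The run on $v_0$.* By Lemma 3.2,
$$\frac{\mathbb E|W_0|}{n}\le\frac m2+\delta+q=\frac{1-q}2+\delta<\frac12 .$$
The function $s(1-s)$ is concave, and on $[0,\frac12]$ it is increasing and 1-Lipschitz. Jensen's inequality therefore gives
$$\mathbb E\,v_0(W_0)\le\Bigl(\frac{1-q^2}{4}+\delta\Bigr)n^2. \tag{1}$$

*The run on $v_P$.* Fix the costs and the coins. This determines the queries made under $v_0$ and the set $W_0$, independently of $P$. For a fixed set $S$, Hoeffding's inequality for sampling without replacement gives
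$$\Pr[\,|d_P(S)|>\delta n\,]\le2e^{-\delta^2n/2}.$$
By a union bound, with probability $1-o(1)$ the functions $v_P$ and $v_0$ agree on all these queries and on $W_0$. In that event the two runs coincide. Hence
$$\mathbb E\,v_P(W_P)\le\mathbb E\,v_0(W_0)+o(n^2). \tag{2}$$

*The benchmark.* We have $\mathbb E\,c(P)=B-\delta n$. So $\mathrm{opt}_{\rm fix}\ge v_P(P)$, and by Hoeffding's inequality $\mathrm{opt}\ge v_P(P)$ with probability $1-o(1)$. In both parts of the theorem, ratio $\rho$ implies
$$\rho\cdot\mathbb E\,v_P(W_P)\ge\bigl(\tfrac12-\delta-o(1)\bigr)n^2 .$$

Together with (1) and (2), this gives
$$\rho\ \ge\ \frac{\frac12-\delta-o(1)}{\frac{1-e^{-4}}4+\delta+o(1)}.$$
As $\delta\to0$ and $n\to\infty$, the right side tends to $\rho^*$. For a small enough $\delta$ and large $n$ this contradicts $\rho<\rho^*$, so we may take $\gamma=\delta^2/4$. ∎

## 4 Dropping One of the Two Requirements

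We now show that, on large markets, neither efficiency nor truthfulness alone accounts for Theorem 3.1.

### 4.1 An Efficient Algorithm

We bound $v$ from above by a linear function. The bound involves two vectors: $x$ describes how the budget is split, and $z$ gives the probabilities with which agents are hired. Keeping them apart is what lets us pay for incentives in Section 5.

Call $\varphi:[0,1]\to[0,\frac12]$ a *$\kappa$-rule* if $\varphi(0)=0$ and, for every $x>0$, the number $z=\varphi(x)$ is positive and satisfies
$$\frac{x(1-z)}{z}+\frac{(1-x)z}{1-z}\ =\ 1+\frac{(x-z)(1-2z)}{z(1-z)}\ \le\ \kappa. \tag{3}$$
The equality in (3) is an algebraic identity. It shows that $\min\{x,\frac12\}$ is a 1-rule. We apply rules to vectors coordinatewise.

**Lemma 4.1.** Let $\varphi$ be a $\kappa$-rule, $x\in[0,1]^n$ and $z=\varphi(x)$. There is a vector $G=G(x)$ such that
$$v(O)\le(1+\kappa)F(z)+\langle G,\mathbf 1_O-x\rangle\qquad\text{for all }O\subseteq A.$$
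An unbiased estimate of $G$ with entries in $[-M,M]$ can be sampled with $O(n)$ value queries.

*Proof.* Let $\lambda_k=x_k(1-z_k)/z_k$ and $\mu_k=(1-x_k)z_k/(1-z_k)$, and set both to zero if $x_k=0$. Number the agents so that $\mu_1\le\dots\le\mu_n$.

Let $\ell^k$, $u^k$ and $o^k$ agree with $z$ on the first $k$ coordinates, and with $\mathbf 0$, $\mathbf 1$ and $o=\mathbf 1_O$, respectively, on the others. Define
$$a_k=\partial_kF(\ell^{k-1}),\qquad b_k=-\partial_kF(u^{k-1}),\qquad G_k=(1-z_k)a_k-z_kb_k .$$
The vector $G$ does not depend on $O$. Both derivatives are expected marginal values of agent $k$, which gives the claimed estimate.

Since $\ell^{k-1}\le o^{k-1}\le u^{k-1}$, Fact 2.1 yields
$$F(o^{k-1})-F(o^k)=(o_k-z_k)\,\partial_kF(o^{k-1})\le o_k(1-z_k)a_k+(1-o_k)z_kb_k .$$
Summing over $k$, we obtain
$$v(O)\le F(z)+\langle G,o-x\rangle+\Sigma,\qquad \Sigma=\sum_k\bigl(x_k(1-z_k)a_k+(1-x_k)z_kb_k\bigr).$$
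It remains to show that $\Sigma\le\kappa F(z)$.

Put $L_k=F(\ell^k)$ and $D_k=F(u^k)-F(\ell^k)$. By multilinearity, $L_k-L_{k-1}=z_ka_k$ and $F(u^k)-F(u^{k-1})=(1-z_k)b_k$. Therefore
$$\Sigma=\sum_k(\lambda_k+\mu_k)(L_k-L_{k-1})+\sum_k\mu_k(D_k-D_{k-1}).$$

Fact 2.2 gives $a_k\ge0$. So, by (3), the first sum is at most $\kappa L_n=\kappa F(z)$.

For the second sum, we claim that $D_k\ge0$. By Fact 2.1, $D_k$ is a non-increasing function of $z_1,\dots,z_k$. If all of these equal $\frac12$, then $u^k=\mathbf 1-\ell^k$, and $D_k=0$ by symmetry. Since $z_i\le\frac12$, the claim follows. Also $D_0=D_n=0$. Summation by parts turns the second sum into $\sum_{k<n}(\mu_k-\mu_{k+1})D_k$, which is at most zero. ∎

**Lemma 4.2.** Let $m_1,\dots,m_n\in[0,B]$ and $V=\max\{v(S):\sum_{i\in S}m_i\le B\}$, and let $\varphi$ be a $\kappa$-rule. In time polynomial in $n$ and $1/\epsilon$ we can compute a random $x\in[0,1]^n$ with $\sum_i m_ix_i\le B$ and
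$$\mathbb E\,F(\varphi(x))\ge\frac{(1-\epsilon)V}{1+\kappa}.$$

*Proof.* We may assume $M>0$. Let $K=\{x\in[0,1]^n:\sum_i m_ix_i\le B\}$, $T=\lceil n^2/\epsilon^2\rceil$ and $\eta=1/(M\sqrt T)$. We run projected gradient ascent [Zin03] from $x^1=\mathbf 0$. In step $t$, we sample an estimate $g^t$ of $G(x^t)$ and let $x^{t+1}$ be the Euclidean projection of $x^t+\eta g^t$ onto $K$.

Let $o\in K$ be the indicator vector of a set attaining $V$. Projection does not increase distances, so
$$\|x^{t+1}-o\|^2\le\|x^t-o\|^2-2\eta\langle g^t,o-x^t\rangle+\eta^2nM^2 .$$
Summing over $t$ gives
$$\frac1T\sum_t\langle g^t,o-x^t\rangle\le\frac{nM}{\sqrt T}\le\epsilon M\le\epsilon V.$$
Return $x^t$ for a uniformly random $t$. The claim follows by taking expectations in Lemma 4.1. ∎

The next lemma turns a budget that holds in expectation into a hard one. Its proof is in Appendix A.

**Lemma 4.3.** Let $\epsilon\in(0,\frac1{10})$. Let $R$ be a random set and let $Y_i\in[0,\epsilon^4B]$ be random variables, such that the pairs $(\mathbf 1[i\in R],Y_i)$ are independent. Suppose that $\Pr[i\in R]=(1-\epsilon)z_i$ and $\sum_i\mathbb E\,Y_i\le(1-\epsilon)B$. Then
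$$\mathbb E\Bigl[v(R)\cdot\mathbf 1\bigl[\textstyle\sum_iY_i\le B\bigr]\Bigr]\ge(1-2\epsilon)F(z)-\epsilon M .$$

**Theorem 4.4.** Let $\epsilon\in(0,\frac1{10})$. If all costs are at most $\epsilon^4B$, a randomized polynomial time algorithm finds an affordable set of expected value at least $(\frac12-3\epsilon)\,\mathrm{opt}$.

*Proof.* Apply Lemma 4.2 with $m_i=c_i$ and the 1-rule $z=\min\{x,\frac12\}$. Sample $R$ with probabilities $(1-\epsilon)z_i$. Return $R$ if it is affordable, and $\emptyset$ otherwise.

Since $z\le x$, Lemma 4.3 applies with $Y_i=c_i\mathbf 1[i\in R]$. As $M\le\mathrm{opt}$, the expected value is at least $\bigl(\frac12(1-2\epsilon)(1-\epsilon)-\epsilon\bigr)\mathrm{opt}$. ∎

### 4.2 A Truthful Mechanism

Fix an order on the agents and an order on the subsets of $A$. Let $h=21/20$.

> **Potential-and-Price**$(A,v,\mathbf b,B)$
> 1. Let $S$ be the first set maximizing $\Phi(S)=v(S)\,e^{-2b(S)/(3B)}$. If $v(S)=0$, return $\emptyset$.
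> 2. For $i\in S$, let $r_i=v(i\mid\{j\in S:j<i\})/v(S)$.
> 3. Draw independent exponential variables $E_i$ of mean 1, and set $p_i=\frac32B\,r_i\min\{E_i,h\}$.
> 4. If $\sum_{i\in S}p_i>B$, return $\emptyset$. Otherwise return $\{i\in S:b_i\le p_i\}$ with threshold payments.

**Theorem 4.5.** Potential-and-Price is universally truthful, individually rational and budget-feasible. On $\theta$-large instances with $\theta\le10^{-8}$, it has ratio at most $1.95$.

*Proof.* Comparing $S$ with $S\setminus\{i\}$ and using submodularity, we get
$$r_i\ \ge\ 1-\frac{v(S\setminus\{i\})}{v(S)}\ \ge\ 1-e^{-2b_i/(3B)}\ \ge\ 0. \tag{4}$$
Moreover, $\sum_{i\in S}r_i=1$, and submodularity gives $v(T)\ge v(S)\sum_{i\in T}r_i$ for all $T\subseteq S$.

Fix the variables $E_i$. When a member $i$ of $S$ lowers his bid, the potentials of all sets containing $i$ are multiplied by one common factor greater than 1. The other potentials do not change. So $S$ and the prices stay the same, and winners stay winners. It also follows that all winning bids of $i$ lead to the same $S$ and the same $p_i$. Hence his threshold is at most $p_i$, and step 4 enforces the budget.

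Now let $\mathbf b=\mathbf c$, and assume $\mathrm{opt}>0$. We have $v(S)\ge\Phi(S)\ge e^{-2/3}\mathrm{opt}$, so $r_i\le2\theta$. By (4),
$$\frac{2c_i}{3B}\le-\ln(1-r_i)\le h\,r_i. \tag{5}$$
If $r_i>0$, then (5) shows that $c_i\le p_i$ with probability $e^{-2c_i/(3Br_i)}$. If $r_i=0$, then $c_i=0$. Without the test in step 4, the expected value would be at least
$$v(S)\sum_{i:\,r_i>0}r_i\,e^{-2c_i/(3Br_i)}\ \ge\ v(S)\,e^{-2c(S)/(3B)}=\Phi(S),$$
by Jensen's inequality.

The total price has mean $\frac32(1-e^{-h})B<0.98B$. Its variance is at most $(\frac32hB)^2\sum_i r_i^2\le5\theta B^2$. By Chebyshev's inequality, it exceeds $B$ with probability at most $12500\,\theta$. In that event the lower bound above loses at most $v(S)$. Summing (5) over $S$ gives $v(S)\le e^h\Phi(S)<3\Phi(S)$.

The expected value is therefore at least $(1-37500\,\theta)\,e^{-2/3}\mathrm{opt}\ge\mathrm{opt}/1.95$. ∎

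Theorems 3.1, 4.4 and 4.5 together give the separation.

**Corollary 4.6.** For a sufficiently small constant $\theta$, consider $\theta$-large instances with symmetric submodular objectives. Ratio $2.03$ is achieved by a polynomial time algorithm, and also by a universally truthful budget-feasible mechanism. It is achieved by no truthful, individually rational, budget-feasible mechanism that makes subexponentially many value queries.

## 5 Efficient Mechanisms Revisited: Known Cost Distributions

We now show that the constant in part 2 of Theorem 3.1 is almost exact. Define $\zeta(0)=0$ and
$$\zeta(x)=x\,(1-e^{-1/x})\qquad\text{for }x\in(0,1].$$
The next lemma says that a fraction $x$ of an agent's expected cost is always enough to hire him truthfully with probability $\zeta(x)$. The value $\zeta(1)=1-1/e$ is the constant of [AGN14]. The value $\zeta(\frac12)=\frac12(1-e^{-2})$ is the fraction of agents that appeared in Section 3.

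**Lemma 5.1.** Let $c\ge0$ be a bounded random cost with mean $m$, and let $x\in(0,1]$. There is a random posted price that is accepted with probability at least $\zeta(x)$ and has expected payment at most $xm$.

*Proof.* If $m=0$, post the price zero. Otherwise let $t_0=1-e^{-1/x}$. Define $\alpha(t)=1+x\ln(1-t)$ on $[0,t_0]$, and $\alpha(t)=0$ for $t>t_0$. Let $\xi\ge0$ satisfy $\Pr[\xi\ge t]=\alpha(t)$. We post the price $r\xi$, for a scale $r>0$ chosen below.

An agent with cost $rt$ accepts with probability $\alpha(t)$. His expected payment is $r\pi(t)$, where $\pi(t)=t\alpha(t)+\int_t^\infty\alpha(s)\,ds$. We claim that
$$\alpha(t)-\pi(t)+xt\ \ge\ \zeta(x)\qquad\text{for all }t\ge0. \tag{6}$$
On $[0,t_0]$ the left side has derivative $(1-t)\alpha'(t)+x=0$. For $t\ge t_0$ it equals $xt\ge xt_0=\zeta(x)$, with equality at $t_0$. This proves (6).

The expected payment $\mathbb E[r\pi(c/r)]$ is continuous in $r$. It tends to 0 as $r\to0$ and to infinity as $r\to\infty$. Choose $r$ so that it equals $xm$. Taking the expectation of (6) at $t=c/r$ gives $\mathbb E\,\alpha(c/r)\ge\zeta(x)$. ∎

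Truncating the price at the top of the support keeps both guarantees. For a finitely supported distribution, a suitable random price can be found by a linear program over the support.

**Lemma 5.2.** The function $\varphi(x)=\min\{\zeta(x),\frac12\}$ is a $1.05$-rule.

The proof is in Appendix A. At $x=\frac12$, the left side of (3) equals exactly $\rho^*-1$.

> **Post-and-Hire**$(A,v,B,\epsilon)$
> 1. Compute $x$ by Lemma 4.2, with $m_i=\mathbb E\,c_i$ and the rule of Lemma 5.2. Let $z=\varphi(x)$.
> 2. For each $i$ with $x_i>0$, draw a price from Lemma 5.1, truncated at $\epsilon^4B$. Let $s_i\ge z_i$ be the overall acceptance probability of this random price. Mark $i$ with probability $(1-\epsilon)z_i/s_i$.
> 3. Visit the marked agents in a fixed order. Offer each one his price, unless it exceeds the remaining budget. Hire the agents who accept.

**Theorem 5.3.** Let $\epsilon\in(0,\frac1{10})$, and let the costs be independent with known distributions on $[0,\epsilon^4B]$. Post-and-Hire is universally truthful, individually rational and budget-feasible. Its expected value is at least
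$$\Bigl(\frac1{2.05}-3\epsilon\Bigr)\mathrm{opt}_{\rm fix}.$$
It makes polynomially many value queries, and it runs in polynomial time for explicitly given finite distributions.

*Proof.* Each agent receives at most one offer, and the offer does not depend on his bid. No offer exceeds the remaining budget. This gives the first three properties.

Condition on $x$. Let $R$ be the set of marked agents whose cost is at most their price. Let $Y_i$ be the price of $i$ if $i\in R$, and zero otherwise. The pairs $(\mathbf 1[i\in R],Y_i)$ are independent, and
$$\Pr[i\in R]=(1-\epsilon)z_i,\qquad \sum_i\mathbb E\,Y_i\le(1-\epsilon)\sum_i x_im_i\le(1-\epsilon)B .$$
If $\sum_iY_i\le B$, no member of $R$ is skipped, so the mechanism hires exactly $R$. Otherwise its value is still non-negative.

By Lemmas 4.2, 4.3 and 5.2, and since $M\le\mathrm{opt}_{\rm fix}$, the expected value is at least
$$\Bigl(\frac{(1-2\epsilon)(1-\epsilon)}{2.05}-\epsilon\Bigr)\mathrm{opt}_{\rm fix}\ \ge\ \Bigl(\frac1{2.05}-3\epsilon\Bigr)\mathrm{opt}_{\rm fix}.\qquad∎$$

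## 6 Conclusions

For symmetric submodular objectives, an efficient truthful mechanism is strictly weaker than both an efficient algorithm and an unrestricted truthful mechanism. The reason is that hiding the optimum forces the buyer to spread the budget over many agents, and truthfulness then limits how many of them can be hired.

Against the fixed-set benchmark, the best ratio of an efficient mechanism in large markets lies between $2.037$ and $2.05$. We do not know whether a comparable ratio is possible without priors. Our lower bound also says nothing about explicitly given cut functions, since it relies on the value oracle.

## Appendix A: Missing Proofs from Sections 4 and 5

*Proof of Lemma 4.3.* The variance of $\sum_iY_i$ is at most $\epsilon^4B\sum_i\mathbb E\,Y_i\le\epsilon^4B^2$. By Chebyshev's inequality, $\Pr[\sum_iY_i>B]\le\epsilon^2$.

Next we bound the second moment of $v(R)$, as in [Von10]. Write $t^+=\max\{t,0\}$. For any set $R$, let $K$ consist of the $i\in R$ with $v(R)>v(R\setminus\{i\})$. By submodularity and non-negativity,
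$$\sum_{i\in K}\bigl(v(R)-v(R\setminus\{i\})\bigr)\le v(R)-v(R\setminus K)\le v(R).$$
By symmetry, the same bound holds for additions to $R$. Hence $\sum_i\bigl(v(R)-v(R\triangle\{i\})\bigr)^+\le2v(R)$, and each term of this sum is at most $M$.

Let $\bar v=\mathbb E\,v(R)=F((1-\epsilon)z)$. The Efron–Stein inequality gives
$$\operatorname{Var}v(R)\le\mathbb E\sum_i\Bigl(\bigl(v(R)-v(R\triangle\{i\})\bigr)^+\Bigr)^2\le2M\bar v .$$
So $\mathbb E\,v(R)^2\le(\bar v+M)^2$. By Cauchy–Schwarz, the event $\sum_iY_i>B$ contributes at most $\epsilon(\bar v+M)$ to $\bar v$. The remainder is at least $(1-\epsilon)\bar v-\epsilon M$, and $\bar v\ge(1-\epsilon)F(z)$ by Fact 2.1. ∎

*Proof of Lemma 5.2.* If $\varphi(x)=\frac12$, the left side of (3) equals 1. Otherwise it equals $1+f(x)g(x)$, where
$$f(x)=\frac1{e^{1/x}-1},\qquad g(x)=\frac{1-2\zeta(x)}{1-\zeta(x)} .$$
The function $\zeta$ is increasing, because $\zeta'(x)=1-e^{-1/x}(1+1/x)>0$. Since $\zeta(0.7)>\frac12$, only $x\le0.7$ matters.

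As $f$ is increasing and $g$ is decreasing, on an interval $[s,t]$ we have $fg\le f(t)g(s)$ wherever $g\ge0$. The table lists upper bounds on both factors.

| $[s,t]$ | $g(s)\le$ | $f(t)\le$ |
|---|---|---|
| $[0,\ 0.32]$ | 1 | 0.046 |
| $[0.32,\ 0.39]$ | 0.560 | 0.084 |
| $[0.39,\ 0.43]$ | 0.438 | 0.109 |
| $[0.43,\ 0.47]$ | 0.367 | 0.1353 |
| $[0.47,\ 0.51]$ | 0.294 | 0.164 |
| $[0.51,\ 0.58]$ | 0.221 | 0.218 |
| $[0.58,\ 0.70]$ | 0.090 | 0.316 |

In every row the product is below $0.05$. ∎
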